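\documentclass[fleqn,usenatbib,onecolumn]{mnras}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Surface density of a lens from one image]{Recovering the surface density of a gravitational lens from a single telescope image}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pubyear{2026}

\begin{document}
\maketitle

\begin{abstract}
We ask how much of a gravitational lens is fixed by the image of one point source. We describe an isolated, compact lens by the full Fresnel diffraction integral, assuming neither symmetry nor weak asphericity. The only observable is the monochromatic intensity on the focal plane of a telescope with a circular aperture of any size. We prove that one such image, known exactly, determines the mass and distance of the lens and the direction and flux of the source. For an opaque lens with a smooth limb it also determines the projected multipole moments of all orders, at every wavelength. For a transparent lens it determines the entire surface density, at every wavelength outside an explicit countable set. A thin lens can reveal no more from one direction. Earlier work inferred two kinds of asymmetry from the octupole and the hexadecapole, assuming that these moments can be recovered. We remove that assumption and replace the two criteria by necessary and sufficient conditions at all orders. The results establish uniqueness; they do not give the precision that a practical reconstruction would require.
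\end{abstract}

\section{Introduction}

The images formed by a gravitational lens depend on how its mass is arranged, and much of lensing theory is an attempt to invert this dependence. In geometric optics the inversion is ambiguous. The positions, fluxes and delays of the images of a point source are a finite list of numbers, which infinitely many mass distributions reproduce \citep{SEF,Saha}. In wave optics every part of the lens plane contributes to the observed field, so the question has to be asked again.

\citet{TTa} showed that the phase shift outside a compact lens depends on just two real combinations of the symmetric trace-free (STF) mass moments at each order. \citet[hereafter TT]{TTb} evaluated these combinations through the hexadecapole for several uniform solids and compared the resulting telescope images. They concluded that an octupole signals the loss of ``north--south'' symmetry and that a rotated hexadecapole signals the loss of axial symmetry, provided that the moments can be extracted from the image unambiguously. Whether this is possible was left open. The difficulty is that a telescope intercepts only a small patch of the field and records no phase.

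Later studies have examined invariance transformations in wave optics \citep{Chen} and the imprint of radial structure on a lensed waveform \citep{Garoffolo}. For general profiles, \citet{Choi} showed that the frequency dependence of a lensed gravitational wave samples the Fourier transform of the surface density along a line. Their relation holds to first order in the lens potential. We know of no earlier result showing that an image determines a general strong lens.

Mathematically, this is a problem of phase retrieval. The modulus of a Fourier transform leaves many solutions in one dimension \citep{Walther}. In two dimensions nontrivial ambiguities are rare \citep{Barakat} but do occur \citep{Novikov}, and uniqueness theorems need further assumptions on the field \citep{Klibanov}. Two results come closest to our problem. \citet{Jaming} proved that a solution of the planar Helmholtz equation is fixed by its modulus, up to a constant phase and conjugation. This covers the point spread function in the approximation used by TT, but not the image seen by a telescope. \citet{Maretzke} proved that one Fresnel intensity pattern determines a screen whose transmission equals one outside a bounded set, when the illumination and distance are known. That proof uses the unscattered wave as a reference. A gravitational lens leaves no such wave, because its phase grows logarithmically with the impact parameter.

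Here we prove that one telescope image determines the lens, and the logarithmic phase turns out to be the reason. We first show that two fields with the same image must be related by a differential equation with constant coefficients. We then show that two different lenses cannot satisfy such an equation. For opaque lenses, the case considered by TT, this yields every projected multipole moment. For transparent lenses it yields the whole surface density, if a countable set of wavelengths is avoided.

The plan of the paper is the following. Section~\ref{sec:optics} defines the observable and derives the analytic properties of the lensed field. Section~\ref{sec:same} relates fields that form the same image. Section~\ref{sec:recon} applies this relation to lenses, with the main result stated in Section~\ref{sec:main}. Section~\ref{sec:sym} draws the consequences for symmetry and three-dimensional structure. Section~\ref{sec:end} discusses the limitations.

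\section{Optical properties of a compact lens}
\label{sec:optics}

\subsection{The field on the aperture and its image}

We work in the scalar, paraxial, thin-lens theory \citep{SEF}. The lens has mass $M>0$ and Schwarzschild radius $r_g=2GM/c^2$, and lies at a distance $r$ from the telescope. Its surface density $\Sigma\geq0$ vanishes outside a bounded region and may include point masses. Positions $\vec b=b\,\vec m=b(\cos\theta,\sin\theta)$ on the lens plane and $\vec x$ on the aperture plane are measured from the axis of the telescope. The lens need not be centred on that axis. For wavenumber $k$ we put
\begin{equation}
\nu=kr_g,\qquad s=-i\nu,\qquad \tau=r/k .
\end{equation}

A distant point source sends a plane wave of amplitude $E_0>0$ and transverse wave vector $\vec q$. Up to a constant phase, the field leaving the lens plane is
\begin{equation}
\Psi(\vec b)=E_0\,e^{i\vec q\cdot\vec b}\,\chi(\vec b)\,e^{i\varphi(\vec b)},\qquad
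\varphi(\vec b)=-\frac{2\nu}{M}\int d^2\vec b'\,\Sigma(\vec b')\ln|\vec b-\vec b'| .
\label{eq:Psi}
\end{equation}
The measurable function $0\leq\chi\leq1$ describes absorption and equals one outside a bounded region. We call the lens \emph{transparent} if $\chi=1$ everywhere. We call it \emph{opaque} if $\chi=0$ inside a simple closed $C^1$ curve (the limb), $\chi=1$ and $\Sigma=0$ outside it, and $\varphi$ is continuous up to the limb. The last condition holds whenever $\Sigma$ is bounded near the limb. TT use an opaque lens with a circular limb.

The field on the aperture plane is
\begin{equation}
A(\vec x)=(S_\tau\Psi)(\vec x)=\frac{1}{2\pi i\tau}\int d^2\vec b\;e^{i(\vec b-\vec x)^2/2\tau}\,\Psi(\vec b).
\label{eq:A}
\end{equation}
As usual, the integral is defined by inserting $e^{-\epsilon b^2}$ and letting $\epsilon\to0^+$. Equivalently, $S_\tau$ multiplies the Fourier transform of a tempered distribution by $e^{-i\tau\eta^2/2}$, where $\vec\eta$ is the spatial frequency. Hence $S_\tau S_{\tau'}=S_{\tau+\tau'}$, and $S_\tau$ commutes with $\vec D=-i\nabla$.

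A telescope with a circular aperture of radius $a$ and focal length $f$ records the intensity (\citealt{Nambu}; TT)
\begin{equation}
I(\vec\eta)=|{\cal A}(\vec\eta)|^2,\qquad
{\cal A}(\vec\eta)=\int_{|\vec x|\leq a}d^2\vec x\;A(\vec x)\,e^{-i\vec\eta\cdot\vec x},\qquad \vec\eta=\frac{k\vec x_i}{f},
\label{eq:I}
\end{equation}
where $\vec x_i$ is the position on the sensor and a known normalization is omitted. We regard $k$, $a$ and $f$ as known, and $E_0$, $\vec q$, $r$, $\chi$ and $\Sigma$ as unknown. Since $I$ is real analytic, its values on any open patch of the sensor fix it everywhere. From now on $a$ is the unit of length, and $C$ denotes positive constants that may depend on the configuration.

\subsection{Multipole expansion outside the lens}
\label{sec:ext}

Let $w=be^{i\theta}$ and define the complex moments
\begin{equation}
m_\ell=\frac1M\int d^2\vec b\;\Sigma(\vec b)\,w^\ell .
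\end{equation}
When referred to the centre of mass, they are $m_\ell=2^{\ell-1}(t^+_\ell+it^\times_\ell)=|m_\ell|e^{i\ell\phi_\ell}$ in the notation of TT. Choose $R>1$ so that all mass and absorption lie within a radius smaller than $R$. Expanding the logarithm in (\ref{eq:Psi}) gives, for $b\geq R$,
\begin{equation}
e^{i\varphi}=(w\bar w)^s\exp\Big(i\nu\sum_{\ell\geq1}\frac{m_\ell}{\ell w^\ell}\Big)\exp\Big(i\nu\sum_{\ell\geq1}\frac{\bar m_\ell}{\ell\bar w^\ell}\Big)
\equiv(w\bar w)^s\sum_{j,l\geq0}\frac{c^+_jc^-_l}{w^j\bar w^l},\qquad c^\pm_0=1 .
\label{eq:ext}
\end{equation}
The series converges absolutely at $b=R$.

Write $\partial=\partial/\partial w$, $\bar\partial=\partial/\partial\bar w$ and $[s]_j=s(s-1)\cdots(s-j+1)$. Then
\begin{equation}
\partial^j\bar\partial^l(w\bar w)^s=[s]_j[s]_l\,(w\bar w)^sw^{-j}\bar w^{-l}.
\label{eq:der}
\end{equation}
No $[s]_j$ vanishes, because $s$ is imaginary and nonzero. Therefore $T\mapsto T(\partial,\bar\partial)(w\bar w)^s$ is a one-to-one correspondence between formal power series $T$ in $\partial,\bar\partial$ and formal series in $1/w,1/\bar w$ multiplied by $(w\bar w)^s$. Each coefficient involves only finitely many terms, so $T$ need not converge. In particular,
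\begin{equation}
e^{i\varphi}=T\,(w\bar w)^s,\qquad T=T_+(\partial)\,T_-(\bar\partial),\qquad T_\pm(z)=\sum_{j\geq0}\frac{c^\pm_j}{[s]_j}z^j,\qquad T(0)=1 .
\label{eq:T}
\end{equation}

Let $P$ be a nonzero polynomial in two variables. The product $P(\vec D+\vec q)\,T$ is a nonzero power series, so for $b>R$
\begin{equation}
P(\vec D)\Psi=e^{ib\,\vec q\cdot\vec m}\,b^{2s}\,h(1/b,\theta),
\label{eq:ray}
\end{equation}
where $h$ is a convergent power series in $1/b$ whose lowest coefficient is a nonzero trigonometric polynomial in $\theta$. Fix a $\theta$ at which that coefficient does not vanish, and continue (\ref{eq:ray}) once around a large circle in the complex $b$ plane. It is multiplied by $e^{4\pi\nu}\neq1$. Thus \emph{$P(\vec D)\Psi$ is never an entire function of $\vec b$}. This argument also holds for negative $\nu$.

\subsection{Analytic properties of the propagated field}
\label{sec:entire}

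The propagated field behaves in the opposite way. For complex $\vec x$, let $x_\pm=x_1\pm ix_2$ and $\varrho^2=x_+x_-$, and let $\|\vec x\|$ be the Hermitian norm. Then $|\varrho|\leq\|\vec x\|$ and $|x_\pm|\leq2\|\vec x\|$. It suffices to treat $\vec q=0$. Indeed, $S_\tau[e^{i\vec q\cdot\vec b}\Psi(\vec b)]=e^{i\vec q\cdot\vec x-i\tau q^2/2}S_\tau[\Psi(\vec b-\tau\vec q)]$, and a translated lens is again a lens.

The part of (\ref{eq:A}) from $b\leq R$ is $e^{i\varrho^2/2\tau}$ times an entire function bounded by $Ce^{R\|\vec x\|/\tau}$. For $b\geq R$, write $e^{i\varphi}=\sum_n\psi_n(b)e^{in\theta}$. The terms of (\ref{eq:ext}) that contribute to $\psi_n$ have $j+l\geq|n|$. Hence $\psi_n$ continues analytically to $\re b\geq R$, where $|\psi_n(b)|\leq C(R/|b|)^{|n|}$. After the angular integration, the outer part of (\ref{eq:A}) is
\begin{equation}
\frac{E_0\,e^{i\varrho^2/2\tau}}{i\tau}\int_R^\infty b\,db\,W(b,\vec x),\qquad
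W=e^{ib^2/2\tau}\sum_{n=-\infty}^{\infty}\psi_n(b)\,J_{|n|}\Big(\frac{b\varrho}{\tau}\Big)\Big(\frac{x_\pm}{i\varrho}\Big)^{|n|},
\label{eq:outer}
\end{equation}
where $\pm$ is the sign of $n$. Each term is entire in $\vec x$. We use $|J_n(z)|\leq|z/2|^ne^{|\im z|}/n!$ \citep[eq.~10.14.4]{NIST} and sum over $n$. For $b=b'+ib''$ with $b'\geq R$ and $b''\geq0$, this gives
\begin{equation}
|W|\leq C\exp\Big[\frac1\tau\Big(R\|\vec x\|+b'|\im\varrho|+b''|\re\varrho|-b'b''\Big)\Big].
\label{eq:W}
\end{equation}

With the factor $e^{-\epsilon b^2}$ present, (\ref{eq:W}) allows us to turn the contour to the ray $b''=b'-R$. There the integrand has Gaussian decay, uniformly in $\epsilon$ and locally uniformly in $\vec x$. We may therefore set $\epsilon=0$, and the result is entire.

If $|\re\varrho|\leq1$, we can turn the contour further, to the line $b'=R$. On this line, and on the connecting horizontal segments with $b''\geq|\varrho|$, the exponent in (\ref{eq:W}) is at most $[2R\|\vec x\|-(R-1)b'']/\tau$. Also $|e^{i\varrho^2/2\tau}|\leq e^{\|\vec x\|/\tau}$ for such $\vec x$. We conclude that \emph{for every $\tau>0$ the field $A=S_\tau\Psi$ is entire}, and that
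\begin{equation}
|A(\vec x)|\leq Ce^{C\|\vec x\|}\qquad\text{whenever}\qquad|\re\varrho|\leq1 .
\label{eq:growth}
\end{equation}
The field is not identically zero, since $S_\tau$ is invertible.

\section{Fields that form the same image}
\label{sec:same}

In this section $A$ and $\tilde A$ are any two nonzero entire functions that obey (\ref{eq:growth}) and have the same image (\ref{eq:I}). A tilde marks quantities derived from $\tilde A$. One ambiguity is always present. The \emph{twin} of $A$, given for real $\vec x$ by $A^\dagger(\vec x)=\overline{A(-\vec x)}$, has the focal amplitude $\overline{{\cal A}(\vec\eta)}$. It too is entire and obeys (\ref{eq:growth}).

We constrain the other ambiguities through the waves diffracted by the rim of the aperture. The use of endpoint asymptotics is familiar from one-dimensional phase retrieval \citep{Hoenders,KST}. We keep all orders of the expansion, so no condition on the values of $A$ at the rim is needed.

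\subsection{The image along a line}

Fix orthogonal real unit vectors $\vec n$ and $\vec n_\perp$, and set $F(\zeta)={\cal A}(\zeta\vec n)$. We discard the finitely many directions in which the lowest homogeneous Taylor term of ${\cal A}$ vanishes. Then $F$ is not identically zero. Neither is $\tilde F$, since $|\tilde F|=|F|$ on the real axis. Integrating first along chords of the aperture, we have
\begin{equation}
F(\zeta)=\int_{-1}^1dp\,\sqrt{1-p^2}\,H(p)\,e^{-i\zeta p},\qquad
H(p)=\int_{-1}^1d\sigma\,A\big(p\,\vec n+\sigma\sqrt{1-p^2}\,\vec n_\perp\big).
\label{eq:F}
\end{equation}
The function $H$ is even in the square root and is therefore entire. The argument of $A$ has $\varrho^2=\sigma^2+(1-\sigma^2)p^2$, a convex combination of $1$ and $p^2$. The function $(\re\sqrt z)^2=\frac12(|z|+\re z)$ is convex, so $|\re p|\leq1$ implies $|\re\varrho|\leq1$. By (\ref{eq:growth}), $|H(p)|\leq Ce^{C|p|}$ in the strip $|\re p|\leq1$.

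For sufficiently large $\re\zeta$ we can thus push the contour in (\ref{eq:F}) downwards onto the two edges of the strip. This gives $F=e^{i\zeta}G_1+e^{-i\zeta}G_2$, where
\begin{equation}
G_1=\int_0^{-i\infty}dv\,\sqrt{v(2-v)}\,H(v-1)\,e^{-i\zeta v},\qquad
G_2=\int_0^{i\infty}dv\,\sqrt{v(2-v)}\,H(1-v)\,e^{i\zeta v}.
\label{eq:G}
\end{equation}
These are Laplace integrals. By Watson's lemma \citep{Olver}, their expansions for $\zeta\to\infty$ in $|\arg\zeta|\leq\pi/4$ follow from integrating the Taylor series at $v=0$ term by term. With $\sqrt{2-v}\,H(\pm(1-v))=\sum_jh_j^\pm v^j$, we obtain $G_1\sim(i\zeta)^{-3/2}X$ and $G_2\sim(-i\zeta)^{-3/2}Y$, where
\begin{equation}
X=\sum_{j\geq0}\frac{\Gamma(j+\frac32)\,h^-_j}{(i\zeta)^j},\qquad
Y=\sum_{j\geq0}\frac{\Gamma(j+\frac32)\,h^+_j}{(-i\zeta)^j}.
\end{equation}
Neither formal series is zero, because $H$ is a nonzero entire function.

Let an asterisk denote conjugation of the coefficients of a series. As $\zeta\to+\infty$,
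\begin{equation}
\zeta^3I(\zeta\vec n)\sim XX^*+YY^*+ie^{2i\zeta}XY^*-ie^{-2i\zeta}X^*Y .
\end{equation}
A combination of $1$ and $e^{\pm2i\zeta}$ tends to zero only if its coefficients vanish. Comparing the two images order by order therefore gives
\begin{equation}
\tilde X\tilde X^*+\tilde Y\tilde Y^*=XX^*+YY^*,\qquad\tilde X\tilde Y^*=XY^*,\qquad\tilde X^*\tilde Y=X^*Y .
\end{equation}
These three identities imply
\begin{equation}
(X\tilde Y-Y\tilde X)(X\tilde X^*-Y\tilde Y^*)=X^2X^*Y-XY(XX^*+YY^*)+Y^2XY^*=0 .
\end{equation}
Formal power series have no zero divisors, so one of the two factors vanishes. Passing from $\tilde A$ to its twin replaces $(\tilde X,\tilde Y)$ by $(\tilde Y^*,\tilde X^*)$, which exchanges the factors. After this replacement, if it is needed in the chosen direction, we have
\begin{equation}
X\tilde Y=Y\tilde X .
\label{eq:formal}
\end{equation}

\subsection{The ratio of the two amplitudes}

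Equation (\ref{eq:formal}) relates asymptotic series, and we must show that it conceals no exponentially small remainder. Each integral in (\ref{eq:G}) has the form $G_j=\int_0^\infty dt\,t^{1/2}g_j(t)e^{-\zeta t}$. Here $g_j$ is analytic on $[0,\infty)$, including the origin, and grows at most exponentially. By the convolution theorem, $G_1\tilde G_2-G_2\tilde G_1$ is the Laplace transform of
\begin{equation}
t^2\int_0^1d\sigma\,\sqrt{\sigma(1-\sigma)}\,\Big[g_1(\sigma t)\,\tilde g_2(t-\sigma t)-g_2(\sigma t)\,\tilde g_1(t-\sigma t)\Big].
\end{equation}
This function is also analytic on $[0,\infty)$. By (\ref{eq:formal}) and Watson's lemma its Taylor series at $t=0$ vanishes, so the function is identically zero. Hence $G_1\tilde G_2=G_2\tilde G_1$ exactly, and
\begin{equation}
\frac{\tilde F}{F}=\frac{\tilde G_1}{G_1}\sim\frac{\tilde X}{X},\qquad|\arg\zeta|\leq\frac\pi4 .
\end{equation}

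In the sector $\pi/4\leq\arg\zeta\leq3\pi/4$, Watson's lemma applies directly to (\ref{eq:F}) at $p=1$. It gives $F\sim e^{-i\zeta}(-i\zeta)^{-3/2}Y$, so that $\tilde F/F\sim\tilde Y/Y$. The two opposite sectors are covered by reversing $\vec n$. This replaces $(X(\zeta),Y(\zeta))$ by $(Y(-\zeta),X(-\zeta))$ and preserves (\ref{eq:formal}).

The meromorphic function $\tilde F/F$ is therefore bounded by a power of $|\zeta|$ outside some disc. It has finitely many poles, and by Liouville's theorem it is rational.

\subsection{From lines to the focal plane}

The degree of this rational function, and the need to take the twin, may depend on $\vec n$. There are uncountably many directions, however, so infinitely many share the same degree $N$ and the same choice. We make that choice once. For each $\vec\eta$ on one of these lines there are polynomials $p_1$ and $p_2$ of degree at most $N$, not both zero, such that
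\begin{equation}
p_1(\zeta)\,\tilde{\cal A}(\zeta\vec\eta)=p_2(\zeta)\,{\cal A}(\zeta\vec\eta).
\label{eq:lines}
\end{equation}

We now use a determinant argument of Kronecker's type. Expanded in powers of $\zeta$, (\ref{eq:lines}) is a homogeneous linear system for the $2N+2$ coefficients of $p_1$ and $p_2$. Its entries are polynomials in $\vec\eta$. Every minor of order $2N+2$ vanishes on infinitely many lines, and hence identically. The system thus has a nonzero solution that is rational in $\vec\eta$, and we may clear its denominators. With this solution, (\ref{eq:lines}) holds for all $\zeta$ and $\vec\eta$.

Fixing a value $\zeta\neq0$ at which $(p_1,p_2)$ is not identically zero in $\vec\eta$, we obtain $P\tilde{\cal A}={\cal A}Q$ with nonzero polynomials $P(\vec\eta)$ and $Q(\vec\eta)$. We cancel their common factors. Equality of the images gives $|P|=|Q|$ for real $\vec\eta$. The inverse Fourier transform gives $P(\vec D)\tilde A=Q(\vec D)A$ inside the aperture, and analyticity extends this to the whole plane.

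We have shown that \emph{if two nonzero entire fields obey (\ref{eq:growth}) and form the same image, then there are nonzero coprime polynomials $P$ and $Q$, of equal modulus on the real plane, such that}
\begin{equation}
P(\vec D)\tilde A=Q(\vec D)A\qquad\text{or}\qquad P(\vec D)\tilde A^\dagger=Q(\vec D)A .
\label{eq:key}
\end{equation}

\section{Reconstructing the lens from one image}
\label{sec:recon}

Let two configurations of the form (\ref{eq:Psi})--(\ref{eq:A}) produce the same image. By Section~\ref{sec:entire}, their fields satisfy one of the relations (\ref{eq:key}).

\subsection{Distance, mass and source direction}

The twin field is $\tilde A^\dagger=S_{-\tilde\tau}\tilde\Psi^\dagger$, where $\tilde\Psi^\dagger$ has the form (\ref{eq:Psi}) with $\tilde\nu$ replaced by $-\tilde\nu$. Applying $S_{\tilde\tau}$ to the second relation in (\ref{eq:key}) would give
\begin{equation}
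P(\vec D)\tilde\Psi^\dagger=Q(\vec D)S_{\tau+\tilde\tau}\Psi .
\end{equation}
The right-hand side is entire by Section~\ref{sec:entire}, while the left-hand side is not, by Section~\ref{sec:ext}. The twin is thus excluded.

The first relation gives $P(\vec D)\tilde\Psi=Q(\vec D)S_{\tau-\tilde\tau}\Psi$, which is impossible for the same reason if $\tau>\tilde\tau$. Exchanging the two lenses excludes $\tau<\tilde\tau$. Hence $\tilde r=r$ and
\begin{equation}
P(\vec D)\tilde\Psi=Q(\vec D)\Psi .
\label{eq:plane}
\end{equation}
We insert (\ref{eq:ray}) on both sides and take the logarithmic derivative with respect to $b$. For all but finitely many $\theta$ there is an integer $n$ such that
\begin{equation}
i(\tilde{\vec q}-\vec q)\cdot\vec m+\frac{2(\tilde s-s)+n}{b}+{\cal O}(b^{-2})=0 .
\end{equation}
It follows that $\tilde{\vec q}=\vec q$. Since $\tilde s-s$ is imaginary, it also follows that $\tilde s=s$, that is, $\tilde M=M$.

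\subsection{The flux and the remaining freedom}

We remove the common factor $e^{i\vec q\cdot\vec b}$ from (\ref{eq:plane}) by shifting the arguments of $P$ and $Q$ by $\vec q$, and keep the same names for the shifted polynomials. We identify operators with their symbols, so that $\partial=\frac i2(\eta_1-i\eta_2)$ and $\bar\partial=\frac i2(\eta_1+i\eta_2)$. Conjugating the coefficients of $\eta_1$ and $\eta_2$ gives $\partial^*=-\bar\partial$. The equality of moduli reads $PP^*=QQ^*$.

By (\ref{eq:T}), the exterior part of (\ref{eq:plane}) is the identity $\tilde E_0P\tilde T=E_0QT$ between formal power series. Put $U=\tilde T/T$. Then $\tilde E_0^2\,UU^*=E_0^2$, and $U(0)=1$ gives $\tilde E_0=E_0$. We are left with
\begin{equation}
e^{i\tilde\varphi}=Ue^{i\varphi},\qquad U=U_+(\partial)\,U_-(\bar\partial),\qquad U_\pm(0)=1,\qquad Q=UP,\qquad UU^*=1 ,
\label{eq:U}
\end{equation}
where the first relation is between the exterior series. It remains to show that $U=1$.

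\subsection{Opaque lenses}

Suppose that both lenses are opaque. Comparing the lowest power of $\bar\partial$ in $Q=UP$ shows that $U_+$ is rational, and likewise so is $U_-$. Since $P$ and $Q$ are coprime, each is a polynomial in $\partial$ times a polynomial in $\bar\partial$. They have the same total degree $N$, because $|P|=|Q|$. Their leading parts $P_N$ and $Q_N$ are thus monomials in $\partial$ and $\bar\partial$. For a real unit vector $\vec n=(\cos\vartheta,\sin\vartheta)$ these do not vanish, and
\begin{equation}
Q_N(\vec n)/P_N(\vec n)={\rm const}\times e^{ij\vartheta}
\label{eq:lead}
\end{equation}
with an integer $j$. If $N=0$, then $U=1$ and $\tilde\Psi=\Psi$. Assume that $N\geq1$.

Take a point $\vec b_0$ on the limb of the first lens, with outward normal $\vec n$. Put $\vec b=\vec b_0+\epsilon\vec y$ in (\ref{eq:plane}), multiply by $\epsilon^N$ and let $\epsilon\to0$. The function $\chi e^{i\varphi}$ converges boundedly to a step across the line $\vec n\cdot\vec y=0$. The right-hand side therefore tends to the nonzero distribution
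\begin{equation}
E_0(-i)^NQ_N(\vec n)\,e^{i\varphi(\vec b_0)}\,\delta^{(N-1)}(\vec n\cdot\vec y).
\end{equation}
If $\vec b_0$ were not on the second limb, the left-hand side would tend to zero. The same holds with the lenses exchanged, so the limbs coincide.

Equating the two limits now shows that $e^{i(\tilde\varphi-\varphi)}$ equals (\ref{eq:lead}) along the limb. The difference $\tilde\varphi-\varphi$ is single valued, whereas $\vartheta$ advances by $2\pi$ around the limb. Hence $j=0$, and $\tilde\varphi-\varphi$ is constant there. This difference is harmonic outside the limb, and it vanishes at infinity because the masses agree. By the maximum principle it is zero throughout the exterior. Thus $\tilde\Psi=\Psi$ and $\tilde m_\ell=m_\ell$ for every $\ell$.

\subsection{Transparent and partly absorbing lenses}

In general there is no sharp limb, and we use instead the fact that the gravitational phase is real. From (\ref{eq:U}) and $\partial^*=-\bar\partial$,
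\begin{equation}
\ln U=\sum_{j\geq1}L_j,\qquad L_j=\gamma_j\partial^j-(-1)^j\bar\gamma_j\bar\partial^j ,
\end{equation}
with complex constants $\gamma_j$. The operator $e^{L_1}$ is the translation $w\to w+\gamma_1$. Suppose that $j\geq2$ is the first higher order with $\gamma_j\neq0$. Then (\ref{eq:der}) and (\ref{eq:U}) give
\begin{equation}
e^{i\tilde\varphi(w)-i\varphi(w+\gamma_1)}=1+[s]_j\Big(\frac{\gamma_j}{w^j}-(-1)^j\frac{\bar\gamma_j}{\bar w^j}\Big)+{\cal O}(b^{-j-1}).
\end{equation}
For large $b$ the left-hand side is a convergent series of unit modulus, so the term of order $b^{-j}$ must be imaginary. Adding its complex conjugate and using $\bar s=-s$, we find $[s]_j=(-1)^j[-s]_j$, or
\begin{equation}
\prod_{n=1}^{j-1}\frac{s+n}{s-n}=\prod_{n=1}^{j-1}\frac{\nu+in}{\nu-in}=1 .
\label{eq:prod}
\end{equation}
We therefore call the wavelength \emph{regular} for the lens if
\begin{equation}
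\sum_{n=1}^{N}\arctan\frac{n}{kr_g}\notin\pi\mathbb Z\qquad\text{for all }N\geq1 .
\label{eq:regular}
\end{equation}
For each $j\geq2$, (\ref{eq:prod}) is a nontrivial polynomial equation in $\nu$. Only countably many wavelengths fail to be regular, and every transcendental value of $kr_g$ is regular.

At a regular wavelength (\ref{eq:prod}) is impossible, so $U=e^{L_1}$. This exponential equals the rational function $Q/P$ only if $\gamma_1=0$. Hence $P=Q$ and $\tilde{\cal A}={\cal A}$. The fields then agree on the aperture, and by analyticity on the whole plane. Applying $S_{-\tau}$ gives $\tilde\Psi=\Psi$ almost everywhere.

The modulus of $\Psi$ gives $\chi$, and the exterior phase gives every $m_\ell$. On any open set where $\chi>0$ we also know $e^{i\varphi}$. Since $\nabla\varphi$ is locally integrable, the chain rule applies, and there
\begin{equation}
\Sigma=-\frac{M}{4\pi\nu}\nabla^2\varphi=\frac{iM}{4\pi\nu}\,\nabla\cdot\big(e^{-i\varphi}\nabla e^{i\varphi}\big).
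\end{equation}
No ambiguity arises from multiples of $2\pi$ in the phase.

\subsection{What one image determines}
\label{sec:main}

We can now state the main result. \emph{In the model (\ref{eq:Psi})--(\ref{eq:I}), let the image of one point source be known on an open patch of the sensor. The size of the aperture and its position relative to the lens are arbitrary.}
\begin{enumerate}
\item \emph{At every wavelength, the image determines the mass and distance of the lens and the direction and flux of the source.}
\item \emph{At every wavelength, two opaque lenses with the same image have the same limb and the same moments $m_\ell$ of all orders.}
\item \emph{At every wavelength that satisfies (\ref{eq:regular}), the image of any lens determines $\chi$ almost everywhere, all the moments $m_\ell$, and $\Sigma$ on every open set where $\chi>0$. For a transparent lens it determines the entire surface density.}
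\end{enumerate}
For opaque and for transparent lenses this list cannot be extended, because the image can be computed from the listed quantities.

The dependence on the data is also continuous in the following sense. Fix $E_0$, $\vec q$, $r$, $M$ and a regular wavelength, and consider all transparent lenses within a fixed closed disc. Their surface densities form a compact set under weak convergence of measures. Weak convergence implies that $\varphi$ converges in $L^1$ for $b\leq R$ and that each $m_\ell$ converges. The bound (\ref{eq:W}) is uniform over this set, so $A$ converges uniformly on the aperture and $I$ converges uniformly on the patch. A continuous one-to-one map on a compact set has a continuous inverse. Hence models whose images approach the true image have surface densities that converge weakly to the true one.

\subsection{The stationary phase approximation}
\label{sec:ring}

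TT compute their images after evaluating the radial integral at the Einstein radius $b_E=\sqrt{2r_gr}$. For a telescope displaced by $\vec x_0$ from the optical axis, their normalized field is
\begin{equation}
B(\vec x)=\frac1{2\pi}\int_0^{2\pi}d\theta\,e^{-i\alpha\vec m\cdot\vec x+i\Phi(\theta)},\qquad
\Phi=-\alpha\,\vec m\cdot\vec x_0+2\nu\re\sum_{\ell\geq2}\frac{m_\ell\,e^{-i\ell\theta}}{\ell\,b_E^\ell},\qquad\alpha=k\sqrt{\frac{2r_g}{r}},
\end{equation}
with the moments referred to the centre of mass. The twin of $B$ is the same integral with $-\Phi$ in place of $\Phi$. Reversing the signs of $\vec x_0$ and of all the moments thus leaves the approximate image unchanged.

For finitely many moments, this is the only ambiguity in $\Phi$. The field $B$ obeys (\ref{eq:growth}), so (\ref{eq:key}) applies. After reversing the sign of $\tilde\Phi$ if necessary, $P(\vec D)\tilde B=Q(\vec D)B$. A real zero of $P$ or $Q$ is a common zero, and coprime polynomials in two variables have only finitely many of those. The Fourier transforms of the two sides are therefore nonzero measures on circles of radii $\tilde\alpha$ and $\alpha$. Hence $\tilde\alpha=\alpha$ and $e^{i(\tilde\Phi-\Phi)}=Q(-\alpha\vec m)/P(-\alpha\vec m)$.

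The last expression is rational in $e^{i\theta}$, while $\tilde\Phi-\Phi$ is a Laurent polynomial in $e^{i\theta}$ without a constant term. Its exponential has an essential singularity unless $\tilde\Phi=\Phi$. Thus \emph{in this approximation the image determines exactly $\alpha$ and $\pm\Phi$}. The sign ambiguity is absent from the full diffraction integral.

\section{Symmetry and three-dimensional structure}
\label{sec:sym}

Since the image fixes the moments, statements about them become statements about the observable. We now refer all moments to the centre of mass, whose projected position is given by $m_1$.

\subsection{Axial and ``north--south'' symmetry}

An axisymmetric body is unchanged by reflection in a plane that contains its axis and the line of sight. If that plane has position angle $\phi_s$, then
\begin{equation}
m_\ell\,e^{-i\ell\phi_s}\ \text{is real for every }\ell .
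\label{eq:axi}
\end{equation}
Conversely, suppose that a lens of radius $R$ satisfies (\ref{eq:axi}) for some $\phi_s$. Let $\vec u=(\cos\phi_s,\sin\phi_s,0)$, and spread the mass over a sphere of radius $4R$ with density proportional to
\begin{equation}
1+\sum_{\ell\geq2}(2\ell+1)\,\frac{m_\ell\,e^{-i\ell\phi_s}}{(4R)^\ell}\,{\rm P}_\ell(\vec n\cdot\vec u),
\end{equation}
where $\vec n$ is the radial unit vector and ${\rm P}_\ell$ is a Legendre polynomial. This density is axisymmetric. It is positive, because $|m_\ell|\leq R^\ell$ and $\sum_{\ell\geq2}(2\ell+1)4^{-\ell}=17/36$. The average of $(2\ell+1){\rm P}_\ell(\vec n\cdot\vec u)(n_1+in_2)^j$ over the sphere is $\delta_{j\ell}e^{i\ell\phi_s}$, so the shell has exactly the given moments.

Condition (\ref{eq:axi}) is therefore necessary and sufficient for the moments to be those of some axisymmetric body. It contains the hexadecapole test of TT in the form $\im(m_4\bar m_2^2)=0$, so $\phi_4$ and $\phi_2$ must be compared modulo $\pi/4$.

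Next, symmetry under inversion through the centre of mass makes every odd $m_\ell$ vanish. Conversely, if the odd moments vanish, then averaging the body with its inverted copy changes no moment. For an axisymmetric body, inversion symmetry is the same as north--south symmetry, and we recover the octupole test of TT as the first condition of this sequence. A mirror plane alone can never be excluded, since averaging any body with its reflection in the plane of the sky preserves $\Sigma$. Table~\ref{tab:sym} collects these conditions.

\begin{table}
\centering
\caption{Necessary and sufficient conditions for the moments seen from one direction to be those of some body with the stated symmetry.}
\label{tab:sym}
\begin{tabular}{lll}
\hline
Symmetry & Condition & Lowest tests\\
\hline
Axial & $m_\ell e^{-i\ell\phi_s}$ real for some $\phi_s$ and all $\ell$ & $\im(m_3^2\bar m_2^3)=0$, \ $\im(m_4\bar m_2^2)=0$\\
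Inversion & $m_\ell=0$ for all odd $\ell$ & $m_3=0$\\
One mirror plane & none & none\\
\hline
\end{tabular}
\end{table}

A body may pass a test without having the symmetry. A uniform ellipsoid is a linear image of the unit ball, so $w=\vec c\cdot\vec v$, where $\vec c$ is a fixed complex vector and $\vec v$ is uniform in the ball. Its odd moments vanish, and
\begin{equation}
m_{2n}=\frac{3\,(\vec c\cdot\vec c)^n}{(2n+1)(2n+3)},\qquad\text{so that}\qquad m_4=\frac{15}{7}\,m_2^2 .
\end{equation}
Even a triaxial ellipsoid thus has $\phi_4=\phi_2$ in every orientation in which these angles are defined, as expected from its elliptical projection \citep{Stark}. This corrects the entry $\phi_4\neq\phi_2$ for the ellipsoid in table~1 of TT.

\subsection{Several lines of sight}

TT suggested that widely separated observers would recover more of the STF tensors ${\cal T}^{\langle a_1\ldots a_\ell\rangle}$. The number of observers needed follows from the classical correspondence between such tensors and binary forms \citep[see][]{Dennis}.

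Let $\vec e=\vec e_1+i\vec e_2$, where $\vec e_1$ and $\vec e_2$ are orthonormal vectors perpendicular to a line of sight. Then $\vec e$ is null and $m_\ell={\cal T}^{\langle a_1\ldots a_\ell\rangle}e_{a_1}\cdots e_{a_\ell}$. Writing null vectors as $(z_0^2-z_1^2,\,i(z_0^2+z_1^2),\,2z_0z_1)$ turns this contraction into a form of degree $2\ell$ in $(z_0,z_1)$. The form determines the tensor, because no nonzero harmonic polynomial vanishes on the whole null cone. Each line of sight supplies its values at two points, given by $\vec e$ and its conjugate, and different lines supply different points. Any $\ell+1$ lines therefore determine it.

Fewer lines do not suffice. Given directions $\vec k_1,\ldots,\vec k_\ell$, add to the density the function $(\vec k_1\cdot\nabla)\cdots(\vec k_\ell\cdot\nabla)\psi$, where $\psi$ is a small smooth bump inside the body. This is the usual invisible function of tomography \citep{SSW}, and it changes none of the $\ell$ projections. It changes the form by a nonzero multiple of $\prod_j(\vec k_j\cdot\vec e)$. Thus, under the conditions of Section~\ref{sec:main}, \emph{images along any $K\geq2$ distinct lines of sight determine the full STF moments through order $K-1$, and in general not that of order $K$}.

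\section{Discussion and Conclusions}
\label{sec:end}

We have shown that the wave-optical image of one point source identifies a compact gravitational lens as completely as the thin-lens theory allows. The conclusions of TT concerned two symmetry properties and rested on the assumption that the lowest moments can be recovered. That assumption now holds at every order, without weak asphericity and without prior knowledge of the mass, distance or alignment. For a transparent lens at a regular wavelength, the image fixes more than all the moments together. For example, a solid ball and a hollow shell of equal mass have the same exterior field, but they form different images.

The proof rests on the exterior factor $b^{-2ikr_g}$. Its branch point excludes the twin field and fixes the distance, and its exponent fixes the mass. Its derivatives generate the whole multipole series, which reduces the remaining ambiguity to an algebraic question.

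The result has three limitations. First, we do not know whether condition (\ref{eq:regular}) is needed for transparent lenses or only by our proof. Second, the model assumes an isolated lens, a monochromatic plane wave and an ideal circular aperture. It excludes external shear and an infinite mass sheet, so it does not settle the degeneracies associated with them. Third, we have proved uniqueness and continuity, but we give neither an error bound nor an algorithm. The argument uses analytic continuation, and we expect strong sensitivity to noise when $kr_g$ is large. For galaxies observed in visible light, the degeneracies of geometric optics should therefore persist in practice.

The natural next step is to find how many moments can be recovered at a given aperture and signal-to-noise ratio. Within the model considered here, and at regular wavelengths, that number is limited by the precision of the data and not by any exact degeneracy.

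\section*{Data Availability}

This work is analytical and involves no data or numerical simulations.

\begin{thebibliography}{99}
\bibitem[Barakat \& Newsam(1984)]{Barakat} Barakat R., Newsam G., 1984, J. Math. Phys., 25, 3190
\bibitem[Chen et al.(2024)]{Chen} Chen A., Cremonese P., Ezquiaga J. M., Keitel D., 2024, arXiv:2408.03856
\bibitem[Choi et al.(2026)]{Choi} Choi H. G., Jung S., Takhistov V., 2026, arXiv:2610.31441
\bibitem[Dennis(2004)]{Dennis} Dennis M. R., 2004, J. Phys. A, 37, 9487
\bibitem[Garoffolo \& Tasinato(2026)]{Garoffolo} Garoffolo A., Tasinato G., 2026, arXiv:2611.22618
\bibitem[Hoenders(1975)]{Hoenders} Hoenders B. J., 1975, J. Math. Phys., 16, 1719
\bibitem[Jaming \& P\'erez-Esteva(2017)]{Jaming} Jaming P., P\'erez-Esteva S., 2017, Inverse Problems, 33, 105007 (arXiv:1703.03742)
\bibitem[Klibanov(2006)]{Klibanov} Klibanov M. V., 2006, J. Math. Anal. Appl., 323, 818
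\bibitem[Klibanov et al.(1995)]{KST} Klibanov M. V., Sacks P. E., Tikhonravov A. V., 1995, Inverse Problems, 11, 1
\bibitem[Maretzke(2015)]{Maretzke} Maretzke S., 2015, Inverse Problems, 31, 065003 (arXiv:1409.4794)
\bibitem[Nambu(2012)]{Nambu} Nambu Y., 2012, arXiv:1207.6846
\bibitem[Novikov \& Xu(2026)]{Novikov} Novikov R., Xu T., 2026, arXiv:2604.25662
\bibitem[Olver(1974)]{Olver} Olver F. W. J., 1974, Asymptotics and Special Functions. Academic Press, New York
\bibitem[Olver et al.(2010)]{NIST} Olver F. W. J., Lozier D. W., Boisvert R. F., Clark C. W., eds, 2010, NIST Handbook of Mathematical Functions. Cambridge Univ. Press, Cambridge
\bibitem[Saha(2000)]{Saha} Saha P., 2000, AJ, 120, 1654
\bibitem[Schneider et al.(1992)]{SEF} Schneider P., Ehlers J., Falco E. E., 1992, Gravitational Lenses. Springer, Berlin
\bibitem[Smith et al.(1977)]{SSW} Smith K. T., Solmon D. C., Wagner S. L., 1977, Bull. Amer. Math. Soc., 83, 1227
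\bibitem[Stark(1977)]{Stark} Stark A. A., 1977, ApJ, 213, 368
\bibitem[Turyshev \& Toth(2022a)]{TTa} Turyshev S. G., Toth V. T., 2022a, Phys. Rev. D, 105, 024022 (arXiv:2107.13126)
\bibitem[Turyshev \& Toth(2022b)]{TTb} Turyshev S. G., Toth V. T., 2022b, MNRAS, 513, 5355 (arXiv:2108.07172)
\bibitem[Walther(1963)]{Walther} Walther A., 1963, Optica Acta, 10, 41
\end{thebibliography}

\end{document}
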